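\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Forest Cuts from Flexibility: \\ The $3n-6$ Bound when Triangles Generate the Cycle Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A forest cut is a set of vertices that induces a forest and whose removal disconnects the graph. A conjecture of Kaneko (2003), rediscovered by Chernyshev, Rauch and Rautenbach, asserts that every $n$-vertex graph with fewer than $3n-6$ edges has a forest cut. It is known for planar graphs, and the best published bound for general graphs is $(19n-28)/8$. The analogous bound of $2n-3$ for independent cuts has a geometric explanation: every graph that is not generically rigid in the plane has an independent cut (Clinch et al., 2024).

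In this work, we prove the conjectured bound, which is tight, for every graph whose cycle space is generated by triangles. This includes the graph of every simply connected simplicial complex. More strongly, if such a graph is not generically rigid in $\R^3$, then it has a cut that induces a tree. For arbitrary connected graphs we obtain the same conclusion with a local cut in place of a cut, and we show that non-rigidity alone cannot give an actual forest cut. The conjecture for arbitrary graphs remains open. Our proof places the vertices in the group $\SL_2$, follows a motion of the graph to infinity, and reads off the cut from the resulting action on a tree.
\end{abstract}

\section{Introduction}
A \emph{cut} of a graph $G=(V,E)$ is a set $S\subseteq V$ for which $G-S$ is disconnected. Throughout, $G$ is finite and simple, with $n\geq 3$ vertices and $m$ edges. Sparse graphs have cuts with a simple structure. Answering a question of Caro, Chen and Yu \cite{CY02} showed that if $m<2n-3$, then some cut of $G$ is an independent set. To see that this is tight, take two universal vertices and no further edges. There are $2n-3$ edges, and both universal vertices lie in every cut. With three universal vertices there are $3n-6$ edges, and every cut contains a triangle. This suggests the right threshold for \emph{forest cuts}, namely cuts $S$ for which $G[S]$ is a forest.

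\begin{conjecture}[Forest Cuts, \cite{CRR25}]\label{conj}
Every connected graph with $m<3n-6$ has a forest cut.
\end{conjecture}

The conjecture was first posed by Kaneko in 2003 (see \cite{NVV26}). Chernyshev, Rauch and Rautenbach \cite{CRR25} proved it for planar graphs, and obtained a forest cut in every graph with $m<(11n-18)/5$. This was improved to $(9n-15)/4$ by Botler et al.\ \cite{Bot24}, and to $(19n-28)/8$, for $n\geq4$, by Bogdanov et al.\ \cite{Bog25}.

\paragraph{Related Notion: Generic Rigidity.}
The numbers $2n-3$ and $3n-6$ count the bars needed to make $n$ joints rigid in the plane and in space. Fix a generic map $p:V\to\R^3$. A \emph{stress} on a set $F$ of vertex pairs is a function $\omega:F\to\R$ such that
\[
\sum_{u\,:\,uv\in F}\omega_{uv}(p_u-p_v)=0\qquad\text{for every } v\in V .
\]
The sets with no nonzero stress are the independent sets of the \emph{rigidity matroid}, whose rank is $3n-6$ (see, e.g., \cite{CJJT25}). A pair $xy$ is \emph{linked} in $G$ if it lies in the closure of $E$ in this matroid. The graph is \emph{rigid} if all pairs are linked, and \emph{flexible} otherwise. In particular, every graph with $m<3n-6$ is flexible. Unless we say otherwise, these terms refer to $\R^3$.

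Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon \cite{Cli24} strengthened the Chen--Yu theorem by showing that every graph that is flexible in the plane has an independent cut. It is natural to ask whether flexibility in space produces forest cuts in the same way.

\subsection{Our Contribution}
We show that the answer is negative in general, and positive under a homological assumption. This proves Conjecture~\ref{conj} for the following class.

\begin{definition}[Triangle-Generated Graphs]
A connected graph is triangle-generated if its real cycle space is spanned by its oriented triangles.
\end{definition}

The graph of any connected simplicial complex with first Betti number zero is triangle-generated. Examples include connected chordal graphs, planar triangulations and all graphs with a universal vertex. It also suffices that the triangles span the \emph{binary} cycle space, since the rank of an integer matrix over $\R$ is at least its rank modulo $2$.

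\begin{theorem}[Main Result]\label{thm:main}
Every flexible triangle-generated graph has a cut that induces a tree. In particular, every triangle-generated graph with $m<3n-6$ has a forest cut.
\end{theorem}

It follows that the extremal graphs in this class, those with $3n-6$ edges and no forest cut, are minimally rigid. As in the planar theorem of \cite{Cli24}, one can also prescribe the pair to be separated.

\begin{theorem}[Separating a Given Pair]\label{thm:pair}
Let $G$ be triangle-generated and let $xy$ be a pair that is not linked. Then $x$ and $y$ are separated by a forest cut that contains at most two vertices of each rigid subgraph of $G$.
\end{theorem}

\smallskip
\noindent\textbf{Arbitrary Graphs: Local Cuts.}
Theorem~\ref{thm:main} is a consequence of a statement about all connected graphs. It uses a version of the local separators of Carmesin \cite{Car20} and of Jacobs, Knappe and Kurkofka \cite{JKK25}. Let $\partial S$ denote the set of edges with exactly one endpoint in $S$.

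\begin{definition}[Local Cuts]
A set $S\subseteq V$ with $G[S]$ connected is a local cut if $\partial S$ can be colored with two colors, both of which are used, so that no triangle of $G$ contains edges of both colors.
\end{definition}

\begin{theorem}[Local Form of the Conjecture]\label{thm:local}
Every connected flexible graph, and hence every connected graph with $m<3n-6$, has a local cut that induces a tree.
\end{theorem}

The next theorem shows that the edge bound is optimal, and that the word ``local'' cannot be dropped for flexible graphs.

\begin{theorem}[Lower Bounds]\label{thm:lb}
(1) For every $n\geq3$, there is a triangle-generated graph with $3n-6$ edges that has no forest cut and no local cut inducing a tree. (2) For every $t\geq2$, there is a flexible graph with $n=5t$ vertices and $3n-5$ edges in which every cut contains a triangle.
\end{theorem}

We stress that we do not settle Conjecture~\ref{conj} for all graphs, and we do not improve the general bound of \cite{Bog25}. By Theorem~\ref{thm:lb}(2), a proof of the full conjecture must use more than flexibility.

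\subsection{Our Approach}

\paragraph{The Contraction Method.}
A standard way to prove rigidity is to contract an edge that lies in sufficiently many triangles and apply induction. This method underlies the closest earlier topological conditions for rigidity, due to Fogelsanger \cite{Fog88} for minimal homology cycles and to Nevo \cite{Nev08} for doubly Cohen--Macaulay complexes. It also suits independent cuts, because the induction can keep the contracted vertex outside the cut. For forest cuts this is no longer possible: a wheel may be very sparse, but its hub lies in every cut. Once the contracted vertex is in the cut, undoing the contraction can create a cycle.

\paragraph{New: Cuts from Actions on Trees.}
We instead realize $G$ on the complex $3$-sphere, which is the group $\SL_2(\CC)$. A vertex $v$ becomes a matrix $g_v$, and the trace of $g_u^{-1}g_v$ plays the role of the distance between $u$ and $v$. If $xy$ is not linked, there is a valuation under which the distance between $x$ and $y$ is infinite, while all edge lengths are generic constants. The matrices then act on the Bruhat--Tits tree $T$ of this valuation, and we associate with $v$ the graph of the map $g_v:T\to T$. This is a tree inside $T\times T$. Adjacent vertices receive intersecting trees, whereas $x$ and $y$ receive disjoint trees.

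The key point is that the vertices whose trees contain a given edge \emph{induce a forest}. Matrices fixing an edge of $T$ are simultaneously triangular over the residue field. A cycle among these vertices would therefore give a multiplicative relation between eigenvalues, and hence an algebraic relation between generic edge lengths.

The passage from an ideal point of a variety of $\SL_2$-representations to an action on a tree is due to Culler and Shalen \cite{CS83}, who used it to find surfaces in $3$-manifolds. Valuations have been applied to flexible frameworks by Connelly, Sabitov and Walz \cite{CSW97}, and by Grasegger, Legersk\'y and Schicho \cite{GLS19}. Our eigenvalue relation is a spherical relative of the zero-sum cycles that Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS22} found in flexible polyhedra.

\section{Forest Cuts in Flexible Graphs}

We begin with the combinatorial object that the valuation will provide. It is a special kind of graph-decomposition in the sense of Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK22}.

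\begin{definition}[Subtree Models]\label{def:model}
A subtree model of $G$ consists of a possibly infinite graph $U$ and a tree $\Gamma_v\subseteq U$ for each $v\in V$, such that:
\begin{enumerate}
\item[(1)] for every edge $uv$ of $G$, the graph $\Gamma_u\cap\Gamma_v$ is nonempty and connected;
\item[(2)] for every triangle $uvw$ of $G$, the graph $\Gamma_u\cap\Gamma_v\cap\Gamma_w$ is nonempty.
\end{enumerate}
The load of an edge $\eps$ of $U$ is $S_\eps=\{v\in V: \eps\in E(\Gamma_v)\}$. The model is acyclic if, for every $\eps$, the pairs inside $S_\eps$ that are linked in $G$ form a forest.
\end{definition}

Since edges are linked, every load of an acyclic model induces a forest in $G$. Note that $U$ itself may contain cycles. Our first goal is the following.

\begin{proposition}\label{prop:model}
If $xy$ is not linked in $G$, then $G$ has an acyclic subtree model with $\Gamma_x\cap\Gamma_y=\emptyset$.
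\end{proposition}

Let $K$ be the function field of the irreducible variety $\SL_2(\CC)^V$. Let $g_v\in\SL_2(K)$ be the matrix of coordinate functions of the factor indexed by $v$. For distinct $u,v$, define
\[
h_{uv}=g_u^{-1}g_v,\qquad f_{uv}=\tr h_{uv}.
\]
A matrix in $\SL_2$ has the same trace as its inverse, so $f_{uv}=f_{vu}$. The next lemma is the known equivalence of spherical and Euclidean rigidity (see \cite{SW12}), written in these coordinates.

\begin{lemma}[Traces Represent the Rigidity Matroid]\label{lem:matroid}
A set $F$ of pairs is independent in the rigidity matroid if and only if the elements $f_{uv}$, $uv\in F$, are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
The determinant is a nondegenerate quadratic form on $2\times2$ matrices, and for $g,g'\in\SL_2(\CC)$ we have $\tr(g^{-1}g')=\det(g+g')-\det g-\det g'$. Hence, in suitable linear coordinates, $\SL_2(\CC)$ is the smooth quadric $\{q\in\CC^4: q\cdot q=1\}$, and $f_{uv}=2\,q_u\cdot q_v$.

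By the Jacobian criterion, the $f_{uv}$ are algebraically dependent if and only if their differentials are linearly dependent at a general point. The tangent space of the quadric at $q_v$ is $q_v^\perp$. Therefore $\sum_{uv\in F}\lambda_{uv}\,df_{uv}=0$ is equivalent to
\begin{equation}\label{eq:stress}
\sum_{u\,:\,uv\in F}\lambda_{uv}\,q_u\in\CC q_v\qquad\text{for every } v\in V.
\end{equation}
At a general point we may write $q_v=t_v\,(p_v,1)$ with $t_v\neq0$ and $p_v\in\CC^3$. Every $p_v$ with $p_v\cdot p_v\neq-1$ arises in this way, so $p$ is general as well. Put $\omega_{uv}=t_ut_v\lambda_{uv}$. Then \eqref{eq:stress} says that $\sum_u\omega_{uv}(p_u,1)$ is a multiple of $(p_v,1)$. Comparing last coordinates, this is equivalent to $\sum_u\omega_{uv}(p_u-p_v)=0$. These are the stress equations. Their coefficients are integer polynomials in $p$, so their generic rank is the same over $\R$ and over $\CC$.
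\end{proof}

We next recall the tree of a valuation. Let $\nu$ be a discrete valuation on $K$, with valuation ring $\cO$ and maximal ideal $\pi\cO$. A \emph{lattice} is a module $\cO e_1+\cO e_2$, where $e_1,e_2$ is a basis of $K^2$. The vertices of $T$ are the lattices up to multiplication by elements of $K^*$. Two vertices are adjacent if they have representatives $\cO e_1+\cO e_2$ and $\cO e_1+\cO\pi e_2$ for some basis $e_1,e_2$. The graph $T$ is a tree, and $\SL_2(K)$ acts on it by automorphisms \cite[Chapter II, \S1]{Ser80}. This requires neither that $K$ be complete nor that $\cO/\pi\cO$ be finite. We need three standard facts, whose short proofs we include.

\begin{lemma}[Fixed Points, cf.\ \cite{Ser80}]\label{lem:tree}
The action of $\SL_2(K)$ on $T$ has the following properties.
\begin{enumerate}
\item[(a)] An element $h$ fixes a vertex if and only if $\tr h\in\cO$. In this case its fixed vertices induce a subtree.
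\item[(b)] If each of $h$, $h'$ and $hh'$ fixes a vertex, then $h$ and $h'$ fix a common vertex.
\item[(c)] For every edge of $T$ there is a basis of $K^2$ in which all elements fixing both endpoints have entries in $\cO$ and are upper triangular modulo $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h\Lambda=c\Lambda$ for a lattice $\Lambda$, then $\det(c^{-1}h)=c^{-2}$ is a unit of $\cO$. Hence $c$ is a unit and $h\Lambda=\Lambda$. Thus an element that fixes a vertex preserves every lattice representing it.

(a) If $h$ preserves a lattice, then its trace lies in $\cO$. Conversely, suppose $\tr h\in\cO$. The identity $h+h^{-1}=(\tr h)I$ shows that, for any lattice $\Lambda$, both $h$ and $h^{-1}$ map the lattice $\Lambda+h\Lambda$ into itself. Finally, an automorphism of a tree that fixes two vertices fixes the path between them.

(b) Suppose that an automorphism $g$ has a fixed vertex, and let $r$ be the fixed vertex nearest to a given vertex $a$. The paths from $r$ to $a$ and from $r$ to $ga$ have equal length. They meet only in $r$, since otherwise the vertex following $r$ would be fixed too. Hence $g$ fixes the midpoint of the path from $a$ to $ga$. Now let $a$ be fixed by $hh'$, so that $h'a=h^{-1}a$. The midpoint of the path from $a$ to this vertex is fixed by both $h'$ and $h^{-1}$.

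(c) Take the basis $e_1,e_2$ in the definition of adjacency. Preserving $\cO e_1+\cO e_2$ puts all entries in $\cO$. Preserving $\cO e_1+\cO\pi e_2$ puts the lower left entry in $\pi\cO$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We first choose the valuation. Let $L\subseteq K$ be the field generated over $\CC$ by the elements $f_{uv}$ with $uv$ linked in $G$. By Lemma~\ref{lem:matroid}, $f_{xy}$ is transcendental over $L$. Extend it to a transcendence basis $f_{xy},\tau_1,\ldots,\tau_s$ of $K$ over $L$, and put $L'=L(\tau_1,\ldots,\tau_s)$. On $L'(f_{xy})$, minus the degree in $f_{xy}$ is a discrete valuation that is trivial on $L'$. Since $K$ is a finite extension of $L'(f_{xy})$, this valuation extends to a discrete valuation $\nu$ of $K$. We have
\[
L\subseteq\cO\qquad\text{and}\qquad f_{xy}\notin\cO .
\]
As $L$ is a field, reduction modulo $\pi$ embeds it in the residue field $\kappa=\cO/\pi\cO$.

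Let $T$ be the tree of $\nu$. The graph $U$ has vertex set $V(T)\times V(T)$, and $(a,b)$ is adjacent to $(a',b')$ when both $aa'$ and $bb'$ are edges of $T$. Let $\Gamma_v$ be the image of $T$ under the embedding $a\mapsto(a,g_va)$.

Projection to the first coordinate identifies $\Gamma_u\cap\Gamma_v$ with the subgraph of $T$ induced by the fixed vertices of $h_{uv}$. By Lemma~\ref{lem:tree}(a), this intersection is nonempty and connected for $uv\in E$, and it is empty for the pair $xy$. If $uvw$ is a triangle, then each of $h_{uv}$, $h_{vw}$ and $h_{uv}h_{vw}=h_{uw}$ fixes a vertex. By Lemma~\ref{lem:tree}(b), some vertex $a$ satisfies $g_ua=g_va=g_wa$. This verifies both conditions of Definition~\ref{def:model}.

It remains to show that the model is acyclic. Let $\eps$ join $(a,b)$ to $(a',b')$. Suppose that $v_1,\ldots,v_k\in S_\eps$ are distinct, where $k\geq3$, and that every pair $v_iv_{i+1}$ is linked (indices modulo $k$). Write $h_i=h_{v_iv_{i+1}}$ and $f_i=\tr h_i\in L$. Each $g_{v_i}$ maps $a$ to $b$ and $a'$ to $b'$, so each $h_i$ fixes both $a$ and $a'$. By Lemma~\ref{lem:tree}(c), in a common basis the matrices $h_i$ reduce modulo $\pi$ to
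\[
\begin{pmatrix}\alpha_i&*\\0&\alpha_i^{-1}\end{pmatrix},\qquad \alpha_i\in\kappa^* .
\]
Since $h_1h_2\cdots h_k=I$, we get $\alpha_1\alpha_2\cdots\alpha_k=1$. The residue of $f_i$ is $\alpha_i+\alpha_i^{-1}$, so all $k$ residues lie in the field $\CC(\alpha_1,\ldots,\alpha_{k-1})$. They are therefore algebraically dependent over $\CC$. Reduction is injective on $L$, and hence $f_1,\ldots,f_k$ are algebraically dependent over $\CC$ as well.

On the other hand, a cycle has no nonzero stress, because the two edge vectors at each of its vertices are linearly independent. This contradicts Lemma~\ref{lem:matroid}.
\end{proof}

The rest of the argument is combinatorial. Fix a subtree model and an edge $\eps$ of $U$ with endpoints $\eps_0,\eps_1$. For $v\in S_\eps$, define the \emph{side function} $s_v:V(\Gamma_v)\to\{0,1\}$ by setting $s_v(z)=i$ when $z$ lies in the component of $\Gamma_v-\eps$ that contains $\eps_i$. For $v\notin S_\eps$, let $s_v$ be identically zero.

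\begin{observation}\label{obs:side}
For every $uv\in E$, the function $s_u-s_v$ is constant on $\Gamma_u\cap\Gamma_v$. The constant is zero unless $uv\in\partial S_\eps$.
\end{observation}

\begin{proof}
Along an edge of $\Gamma_u\cap\Gamma_v$ other than $\eps$, neither function changes. If $\eps$ lies in the intersection, then both change by the same amount along it. Since the intersection is connected, the difference is constant. If $u,v\in S_\eps$, then both functions vanish at $\eps_0$. If $u,v\notin S_\eps$, then both vanish everywhere.
\end{proof}

We now find a local cut by passing to a smallest model.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose a pair $xy$ that is not linked, and take the model given by Proposition~\ref{prop:model}.

Suppose that each $\Gamma_v$ is replaced by a subtree $\Gamma'_v$, in such a way that the trees of every edge and of every triangle of $G$ still have a common vertex. Then we again have a model. Indeed, for $uv\in E$, any two vertices of $\Gamma'_u\cap\Gamma'_v$ are joined by a path in $\Gamma_u\cap\Gamma_v$. This is the unique path between them in each of $\Gamma_u$ and $\Gamma_v$, so it lies in $\Gamma'_u\cap\Gamma'_v$. The new model is still acyclic, and the trees of $x$ and $y$ are still disjoint.

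Only one common vertex per edge and per triangle has to be kept, so we can make all the trees finite. Among the resulting models, choose one that minimizes $\sum_v|E(\Gamma_v)|$. This sum is positive. Otherwise every tree would be a single vertex, and the connectivity of $G$ would force $\Gamma_x=\Gamma_y$.

Choose an edge $\eps$ with $S_\eps\neq\emptyset$, and let $S$ be the vertex set of a component of $G[S_\eps]$. Then $G[S]$ is a tree. Consider an edge $uv\in\partial S$ with $u\in S$. We have $v\notin S_\eps$, so by Observation~\ref{obs:side} the function $s_u$ is constant on $\Gamma_u\cap\Gamma_v$. We color $uv$ with this constant.

No triangle receives both colors. To see this, let $z$ be a common vertex of its three trees. Each of its edges in $\partial S$ has color $s_u(z)$, where $u$ is the endpoint in $S$. If the triangle has two vertices $u,u'\in S$, then $s_u(z)=s_{u'}(z)$ by Observation~\ref{obs:side}.

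Finally, suppose that one of the colors is not used. After exchanging the names of $\eps_0$ and $\eps_1$ if necessary, we may assume that every edge of $\partial S$ has color $0$. For each $u\in S$, replace $\Gamma_u$ by the component of $\Gamma_u-\eps$ that contains $\eps_0$. Let $Q$ be the vertex set of an edge or a triangle of $G$. If $Q\cap S=\emptyset$, then its trees are unchanged. If $Q\subseteq S$, then its new trees all contain $\eps_0$. In the remaining case, let $z$ be a common vertex of its old trees. Each $u\in Q\cap S$ has a neighbor in $Q\setminus S$, and the edge to this neighbor has color $0$. Thus $s_u(z)=0$, and $z$ survives in all the trees of $Q$. We have obtained a smaller model, which is a contradiction. Hence both colors are used, and $S$ is a local cut.
\end{proof}

To pass from local cuts to cuts, we use the dual description of triangle-generated graphs. A \emph{cocycle} is a real function $c$ on ordered pairs of adjacent vertices such that $c(u,v)=-c(v,u)$, and $c(u,v)+c(v,w)+c(w,u)=0$ for every triangle $uvw$. The orthogonal complement of the cycle space consists of the \emph{gradients}, that is, the functions $c(u,v)=\varphi(v)-\varphi(u)$ with $\varphi:V\to\R$. Hence a connected graph is triangle-generated if and only if every cocycle is a gradient.

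\begin{observation}[cf.\ \cite{JKK25}]\label{obs:global}
In a triangle-generated graph, every local cut is a cut.
\end{observation}

\begin{proof}
Let $S$ be a local cut, with colors $0$ and $1$. For an edge $uv$ with $u\in S$ and $v\notin S$, let $c(u,v)=-c(v,u)$ be its color. Let $c$ vanish on all other edges. A triangle that meets $\partial S$ leaves $S$ once and enters it once, along edges of the same color. So $c$ is a cocycle, and thus the gradient of some $\varphi$.

The function $\varphi$ is constant on each component of $G-S$. It is also constant on $S$, since $G[S]$ is connected, and we may take this value to be $0$. At the outer endpoint of an edge of $\partial S$, the value of $\varphi$ equals the color of that edge. Both colors occur, so $G-S$ has at least two components.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:local} and Observation~\ref{obs:global}. To separate a prescribed pair, we choose the edge $\eps$ differently.

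\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Take the model of Proposition~\ref{prop:model} and a path $x=v_0,v_1,\ldots,v_k=y$ in $G$. For $1\leq i\leq k$, choose a vertex $z_i$ of $\Gamma_{v_{i-1}}\cap\Gamma_{v_i}$. Joining $z_i$ to $z_{i+1}$ inside $\Gamma_{v_i}$, for $1\leq i<k$, gives a walk $W$ in $U$ from $z_1\in\Gamma_x$ to $z_k\in\Gamma_y$.

The walk $W$ leaves $V(\Gamma_x)$ once more than it enters it. Hence there is an edge $\eps=\eps_0\eps_1$, with $\eps_0\in V(\Gamma_x)$ and $\eps_1\notin V(\Gamma_x)$, that $W$ traverses more often from $\eps_0$ to $\eps_1$ than in the opposite direction. This edge lies in neither $\Gamma_x$ nor $\Gamma_y$, so $x,y\notin S_\eps$.

For $uv\in E$, let $c(u,v)$ be the constant value of $s_u-s_v$ on $\Gamma_u\cap\Gamma_v$. Evaluating at a common vertex of the three trees of a triangle shows that $c$ is a cocycle. Since $s_x$ and $s_y$ vanish,
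\[
\sum_{i=1}^{k}c(v_{i-1},v_i)
=\sum_{i=1}^{k}\bigl(s_{v_{i-1}}(z_i)-s_{v_i}(z_i)\bigr)
=\sum_{i=1}^{k-1}\bigl(s_{v_i}(z_{i+1})-s_{v_i}(z_i)\bigr).
\]
The last sum is the net number of times that $W$ traverses $\eps$, and so it is positive. As $c$ is a gradient, it has the same positive sum along every $x$--$y$ path. By Observation~\ref{obs:side}, $c$ vanishes outside $\partial S_\eps$. Hence every $x$--$y$ path meets $S_\eps$.

The model is acyclic, so $S_\eps$ induces a forest. Any three vertices of a rigid subgraph are pairwise linked in $G$, and therefore cannot all belong to $S_\eps$.
\end{proof}

\section{Lower Bounds for Forest Cuts}

We now give the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(1) Join a triangle completely to an independent set of $n-3$ vertices. This graph has $3n-6$ edges. It is triangle-generated, because the fundamental cycles of a spanning star are triangles. Every cut contains the three universal vertices, so there is no forest cut. By Observation~\ref{obs:global}, no local cut induces a tree.

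(2) Let $G_t$ consist of disjoint copies $Q_1,\ldots,Q_t$ of $K_5$, with a perfect matching between $Q_i$ and $Q_{i+1}$ for each $i<t$. It has $n=5t$ vertices and $10t+5(t-1)=3n-5$ edges. Each copy of $K_5$ has rank $9$ in the rigidity matroid. Hence the rank of $E(G_t)$ is at most
\[
9t+5(t-1)=(3n-6)-(t-1),
\]
and $G_t$ is flexible.

Suppose that $S$ contains no triangle. Then $S$ has at most two vertices in each $Q_i$, so each $Q_i-S$ is a nonempty clique. Moreover, $S$ meets at most four of the five matching edges between $Q_i$ and $Q_{i+1}$. Thus $G_t-S$ is connected.
\end{proof}

\paragraph{A Remark on Longer Cycles.}
Theorem~\ref{thm:main} extends to all connected graphs if one pays for the cycles that the triangles do not generate.

\begin{corollary}\label{cor:basis}
Let $G$ be connected, and let $C_1,\ldots,C_b$ be cycles that, together with the triangles of $G$, span its real cycle space. If
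\[
m+\sum_{i=1}^b\bigl(|C_i|-3\bigr)<3n-6,
\]
then $G$ has a forest cut.
\end{corollary}

\begin{proof}
For each $i$, make one vertex of $C_i$ adjacent to all the other vertices of $C_i$. This adds at most $|C_i|-3$ edges, so the resulting graph $G'$ has fewer than $3n-6$ edges. Let $c$ be a cocycle of $G'$. Summing over the triangles of the fan on $C_i$ shows that $c$ sums to zero around $C_i$. It also shows that the value of $c$ on each edge added for $C_i$ equals its sum along an arc of $C_i$ with the same ends. By the first fact, $c$ is a gradient on $G$. By the second, it is the same gradient on $G'$. Thus $G'$ is triangle-generated and has a forest cut, which is also a forest cut of $G$.
\end{proof}

This contains the planar case proved in \cite{CRR25}. We may assume that the plane graph is $2$-connected. Euler's formula gives $\sum_F(|F|-3)=3n-6-m$, where the sum is over the faces. If $m<3n-6$, omit a face of length at least four and apply Corollary~\ref{cor:basis} to the remaining faces.

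\paragraph{A Remark on Other Dimensions.}
The cone over $G$, obtained by adding a universal vertex, is always triangle-generated. By Whiteley's coning theorem \cite{Whi83}, it is generically rigid in $\R^{d+1}$ if and only if $G$ is generically rigid in $\R^d$. A forest cut of the cone consists of the new vertex together with an independent cut of $G$. So Theorem~\ref{thm:main}, restricted to cones, recovers the Chen--Yu theorem and the existence of independent cuts in all graphs that are flexible in the plane \cite{Cli24}.

The pattern stops at dimension three. Edgeless graphs and forests are the graphs with no nonzero stress in dimensions $0$ and $1$. However, the cone over $G_t$ is triangle-generated and flexible in $\R^4$, and each of its cuts contains a $K_4$, which has a nonzero stress in the plane.

\paragraph{Open Ends.}
The main remaining problem is Conjecture~\ref{conj} for graphs that are not triangle-generated. Theorem~\ref{thm:local} supplies local cuts in such graphs. The difficulty is that several local cuts may be needed to disconnect the graph, and their union may contain a cycle. In $G_t$, each degree of freedom is paid for by a redundant edge in a copy of $K_5$, and the conjecture says that such a payment is always necessary. A second question is algorithmic. Our proof gives no efficient procedure, and it would be interesting to find the cut of Theorem~\ref{thm:main} in polynomial time.

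\end{document}
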